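\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\WF}{\operatorname{WF}_h}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ang}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{dyn}{Dynamical Hypotheses}
\numberwithin{equation}{section}

\title[Sharp resolvent estimates]{Sharp resolvent estimates below the real axis for normally hyperbolic trapped sets}
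\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and statement of results}

This paper finds the exact power of $h$ by which a semiclassical resolvent grows below the real axis when the trapped set has codimension two and is normally hyperbolic in the sense of Hirsch, Pugh and Shub \cite{HPS}. The upper bound is proved in every codimension and in every gap between bands of resonances. It requires only a $C^1$ trapped set, which is the regularity that persists under perturbations. A typical operator is $P=-h^2\Delta+V(x)-1$, with an absorbing potential $W\geq0$ placed away from the trapped set. We write
\[
\cR(z)=(P-iW-z)^{-1},\qquad \nu=-\Im z/h .
\]
Let $2d$ be the codimension of the trapped set. Let $\lambda_-\leq\lambda_+$ be the extreme rates at which the flow expands unstable normal vectors, and $\Lambda_-\leq\Lambda_+$ the extreme rates for unstable normal volume. For $d=1$ we have $\Lambda_\pm=\lambda_\pm$. In \S\ref{s:dyn} we associate to the linearized flow a set
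\begin{equation}\label{e:bands}
\Sigma\subset\bigcup_{k=0}^\infty\big[\tfrac12\Lambda_-+k\lambda_-,\ \tfrac12\Lambda_++k\lambda_+\big].
\end{equation}

\begin{thm}\label{t:1}
Suppose that the assumptions of \S\ref{s:glob} and \S\ref{s:dyn} hold. Let $I\subset[0,\infty)\setminus\Sigma$ be compact and let $0<\lambda<\lambda_-$. Then there are $\delta,h_0,C>0$ such that for $h<h_0$, $|\Re z|\leq\delta$ and $\nu\in I$, the operator $P-iW-z$ is invertible and
\begin{equation}\label{e:t1}
\|\cR(z)\|_{L^2\to L^2}\leq C\,h^{-1-\nu/\lambda}\log(1/h).
\end{equation}
\end{thm}

In codimension two the exponent is attained as soon as the normal expansion dominates the expansion along the trapped set $K$.

\begin{thm}\label{t:2}
Suppose in addition that $d=1$, that $dp\neq0$ on $K$, and that
\begin{equation}\label{e:dom}
\|d\varphi^t|_{T_\rho K}\|\leq C\|d\varphi^t|_{E^+_\rho}\|,\qquad \rho\in K,\quad t\geq0 .
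\end{equation}
Then for each $\nu\in(0,\infty)\setminus\Sigma$, and $\Re z=\cO(h)$,
\[
\|\cR(z)\|_{L^2\to L^2}=h^{-1-\nu/\lambda_-+o(1)},\qquad h\to0 .
\]
\end{thm}

Condition \eqref{e:dom} follows from $1$-normal hyperbolicity. In particular it follows from the structurally stable hypothesis that Wunsch and Zworski \cite{WZ} verified for slowly rotating Kerr black holes.

For $d=1$ and smooth incoming and outgoing tails, \cite[Theorem 1]{WZ} gives the bound $h^{-1}\log(1/h)$ on the real axis, and a bound $h^{-k}$ for $\nu<\nu_0$ with $k$ and $\nu_0$ unspecified. The logarithm is necessary by the work of Bony, Burq and Ramond \cite{BBR}. For analytic coefficients a pole free strip had been found earlier by G\'erard and Sj\"ostrand \cite{GS2}, without polynomial bounds. Nonnenmacher and Zworski \cite{NZ} treated smooth trapped sets of any codimension. They reached the strip $\nu<\Lambda_-/2$ with the bound $h^{-1-c_0\nu}\log(1/h)$, where $c_0$ is unspecified.

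The best explicit exponents we know of are due to Dyatlov \cite{D1,D2} and concern $d=1$ with smooth tails. In the first gap, $\nu<\lambda_-/2$, he proved the bound $o(h^{-2})$, from which interpolation gives the exponent $1+2\nu/\lambda_-$. A loss of up to a full power of $h$ also appears in the recent high energy estimates of Hintz \cite[Theorem 9.28]{H}. Assuming $r$-normal hyperbolicity for large $r$, Dyatlov also obtained the deeper gaps $(k-\frac12)\lambda_+<\nu<(k+\frac12)\lambda_-$. There his bound is $h^{-k-2}$, improving to $h^{-k-1}$ when $\nu<k\lambda_-$. Dyatlov and Waters \cite{DW} proved lower bounds in terms of a uniform expansion rate along a trajectory. For a surface of revolution they observed that the upper and lower bounds meet as $\nu\to\lambda_-$.

For $d=1$, Theorem \ref{t:1} halves the loss relative to $h^{-1}$ in the first gap, where it gives $o(h^{-3/2})$, and it gives $o(h^{-k-3/2})$ in the deeper gaps. Theorem \ref{t:2} shows that no further power can be gained at any depth. For $d\geq2$, Theorem \ref{t:1} makes $c_0$ explicit and provides the deeper gaps. In all cases it drops the smoothness of the trapped set and of the tails, and it does not use $r$-normal hyperbolicity. We refer to \cite[\S1]{D2} for the passage from such estimates to scattering resolvents. There the loss $\nu/\lambda$ becomes the number of derivatives lost in wave decay at the rate $e^{-\nu t}$.

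When $d\geq2$ and the normal rates differ, \eqref{e:t1} can be improved. Theorem \ref{t:3} in \S\ref{s:flag} gives a piecewise linear exponent which is optimal in terms of the rates and their multiplicities. It applies, for instance, to all hyperbolic closed orbits. We do not determine the exact exponent of every individual system with $d\geq2$, and we do not remove the $o(1)$ in Theorem \ref{t:2}.

The proof uses a weight which varies on the scale $h^{1/2}$ near the trapped set, as do the escape functions of \cite{WZ,NZ}. Two ideas are taken from the work of Faure and Tsujii on Anosov dynamics \cite{FT1,FT2}: we put the weight on a wave packet transform, and we read off the bands from Taylor expansions in a linear model. We do not construct projectors onto the bands. We prove instead an inequality between the norms of a solution at the times $0$, $T$ and $2T$. It can be localized to balls of radius $\cO(h^{1/2})$, in which a $C^1$ manifold is asymptotically flat, and it holds for weights of any order greater than $\nu/\lambda_-$. The lower bound adapts the quasimode of \cite{DW} to nonuniform expansion.

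\medskip\noindent
{\bf Comments on notation.} Norms without subscripts are $L^2$ norms or operator norms, and $\ang x=(1+|x|^2)^{1/2}$. Distances and balls $B(\rho,\varrho)$ in $T^*X$ refer to a Riemannian metric compatible with the symplectic form. For semiclassical notation we follow \cite[Appendix E]{DZ}.

\subsection{Global assumptions}\label{s:glob}
Let $X$ be a compact $n$-manifold with a smooth density. Let $P,W\in\Psi^s_h(X)$, $s>0$, be formally self-adjoint, with $W\geq0$ and with $h$-independent principal symbols $p,w$. We assume that $|p-iw|\geq\ang\xi^s/C$ for large $\xi$. Then $P-iW-z:H^s\to L^2$ is Fredholm of index zero, and
\begin{equation}\label{e:upper}
\|\cR(z)\|\leq1/\Im z,\qquad \Im z>0 .
\end{equation}
With $\varphi^t=\exp tH_p$, define the compact sets
\[
\Gamma_\pm=\{\rho:\ \varphi^t(\rho)\in\{p=w=0\}\text{ for all }\mp t\geq0\},\qquad K=\Gamma_+\cap\Gamma_- .
\]
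We assume that $K\neq\emptyset$ and $K\cap\WF(W)=\emptyset$.

\subsection{Dynamical assumptions}\label{s:dyn}

\begin{dyn}\mbox{}
\begin{enumerate}
\item There is a $C^1$ symplectic submanifold $N\subset T^*X$ of codimension $2d\geq2$ such that $H_p$ is tangent to $N$ and $K=N\cap p^{-1}(0)$.
\item Over $K$, the symplectic complement of $TN$ has a continuous invariant splitting $(TN)^\perp=E^+\oplus E^-$, and $\|d\varphi^{\mp t}|_{E^\pm}\|\leq Ce^{-t/C}$ for $t\geq0$.
\end{enumerate}
\end{dyn}

A hyperbolic splitting of the normal bundle of $N$ gives (2) by projection to $(TN)^\perp$. The hypotheses are therefore weaker than those of \cite{NZ}, and than those of \cite{WZ} as corrected in its erratum. The bundles $E^\pm$ are isotropic and are put in duality by the symplectic form, so each has rank $d$.

Let $A^t_\rho=d\varphi^t|_{E^+_\rho}$, and put
\[
\lambda_-=\lim_{t\to\infty}\frac1t\min_{\rho\in K}\log\|(A^t_\rho)^{-1}\|^{-1},\qquad
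\lambda_+=\lim_{t\to\infty}\frac1t\max_{\rho\in K}\log\|A^t_\rho\| .
\]
The numbers $\Lambda_-$ and $\Lambda_+$ are defined in the same way from the minimum and the maximum of $\log|\det A^t_\rho|$. For a polynomial $q$ on $E^+_\rho$, let $|q|$ be its $L^2$ norm on the unit ball, and let
\[
\cL^tq=|\det A^t_\rho|^{-1/2}\,q\circ(A^t_\rho)^{-1}.
\]
We define
\[
\Sigma=\Big\{\nu:\ \sup_{t\in\RR}e^{\nu t}|\cL^tq|<\infty\ \text{ for some $\rho\in K$ and some polynomial $q\neq0$ on $E^+_\rho$}\Big\}.
\]
It suffices to consider homogeneous $q$, say of degree $k$. Then $e^{\nu t}|\cL^tq|$ grows as $t\to+\infty$ if $\nu>\Lambda_+/2+k\lambda_+$, and as $t\to-\infty$ if $\nu<\Lambda_-/2+k\lambda_-$. This proves \eqref{e:bands}.

\section{Trapping with several expansion rates}\label{s:flag}

An \emph{invariant flag} is a strictly increasing sequence
\[
N=N_1\subset N_2\subset\dots\subset N_m\subset N_{m+1}=T^*X
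\]
of $C^1$ symplectic submanifolds, defined near $K$, to which $H_p$ is tangent. Put $2d_i=\dim N_{i+1}-\dim N_i>0$. The trivial flag, with $m=1$, is always available.

Over $K$ the symplectic projections onto $TN_i$ are bounded and commute with $d\varphi^t$, so they preserve $E^\pm$. Hence there are invariant splittings
\[
E^\pm=E_1^\pm\oplus\dots\oplus E_m^\pm,\qquad E_i^\pm=E^\pm\cap TN_{i+1}\cap(TN_i)^\perp,
\]
in which $E^+_i$ and $E_i^-$ are dual and have rank $d_i$. Let $\lambda_j$ be the minimal expansion rate on $E_j^+\oplus\dots\oplus E_m^+$, defined like $\lambda_-$. Then $\lambda_-=\lambda_1\leq\dots\leq\lambda_m$. Put
\begin{equation}\label{e:sigma}
\sigma(\nu)=\max_{1\leq j\leq m}\sigma_j(\nu),\qquad
\sigma_j(\nu)=\frac12\sum_{i>j}d_i+\frac1{\lambda_j}\Big(\nu-\frac12\sum_{i>j}d_i\lambda_i\Big).
\end{equation}
Thus $\sigma(0)=0$, and $\sigma$ has slope $1/\lambda_m$ on an interval of length $d_m\lambda_m/2$, then slope $1/\lambda_{m-1}$ on an interval of length $d_{m-1}\lambda_{m-1}/2$, and so on. The last slope, $1/\lambda_1$, continues to infinity.

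\begin{thm}\label{t:3}
Suppose that the assumptions of Theorem \ref{t:1} hold and that an invariant flag is given. Then for every $\epsilon>0$ the conclusion of Theorem \ref{t:1} holds with
\[
\|\cR(z)\|\leq C\,h^{-1-(1+\epsilon)\sigma(\nu)}\log(1/h).
\]
For any $d_1,\dots,d_m$ and $0<\lambda_1\leq\dots\leq\lambda_m$, there is an operator with these data for which $\|\cR(-ih\nu)\|\geq c_\nu h^{-1-\sigma(\nu)}$ for each $\nu>0$ and small $h$.
\end{thm}

Theorem \ref{t:1} is the case $m=1$.

As an example, let $K$ be a hyperbolic closed orbit whose positive Lyapunov exponents are $\lambda_1<\dots<\lambda_m$, with multiplicities $d_i$. Then $N$ is the orbit cylinder. For $N_j$ we take the flow-out of a $C^1$ centre manifold of the Poincar\'e map, with the energy as one of the variables, associated with the exponents of modulus less than $\lambda_j$. Once the nonlinear part of the map is cut off, these manifolds are characterized by growth rates of orbits, so they can be chosen nested \cite[\S5]{HPS}. Theorem \ref{t:3} gives the bound $o(h^{-1-d/2})$ at each depth in the first gap, however far apart the exponents are. Here $\Sigma$ consists of the numbers $\sum(k_i+d_i/2)\lambda_i$ with integers $k_i\geq0$. These are exactly the depths at which G\'erard and Sj\"ostrand \cite{GS1} found resonances in the analytic setting.

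\section{Analytic preliminaries}

Fix a flag and a number $\nu_*\in[0,\infty)\setminus\Sigma$. We first choose the orders $r_1,\dots,r_m\geq0$ of our weights. Let $\sigma_j$ be the linear piece of $\sigma$ immediately to the right of $\nu_*$, in the description following \eqref{e:sigma}. Start from $r_i=d_i/2$ for $i>j$, $r_i=0$ for $i<j$, and the value of $r_j$ for which $\sum r_i\lambda_i=\nu_*$. These numbers add up to $\sigma(\nu_*)$. Now increase $r_1$ slightly, and decrease the $r_i$ with $i>j$ by a much smaller amount. For suitable $0<\lambda_i'<\lambda_i$ we then have
\begin{equation}\label{e:r}
\sum_i r_i\lambda_i'>\nu_*,\qquad r_i<d_i/2\ \text{ for }i\geq2,\qquad r:=\sum_i r_i>\sigma(\nu_*),
\end{equation}
with $r$ as close to $\sigma(\nu_*)$ as we wish. If $\sigma(\nu_*)<d/2$, we also have $r_1<d_1/2$. If $\sigma(\nu_*)\geq d/2$, we fix a non-integer $\kappa$ with $\sigma(\nu_*)<d/2+\kappa<r$. Taking $\lambda_i'$ closer to $\lambda_i$ if necessary, we then have
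\begin{equation}\label{e:kappa}
\kappa\lambda_1'+\tfrac12\sum_i d_i\lambda_i'>\nu_* .
\end{equation}

\subsection{Estimates away from the trapped set}\label{s:away}
We use the elliptic estimate and propagation of singularities \cite[Theorems E.33 and E.47]{DZ} in the following form. Let $A,B,B_1\in\Psi^0_h$. Suppose that each backward trajectory from $\WF(A)$ reaches, without leaving the elliptic set of $B_1$, a point where $B$ or $P-iW$ is elliptic. Then, for small $|\Re z|$, $\Im z=\cO(h)$ and $f=(P-iW-z)u$,
\[
\|Au\|\leq C\|Bu\|+Ch^{-1}\|B_1f\|+\cO(h^\infty)\|u\| .
\]
The compact sets $\varphi^{-t}(\Gamma_+)$ decrease to $K$ as $t\to\infty$. Hence, as in \cite[\S2]{D2},
\begin{align}
\|Au\|&\leq Ch^{-1}\|f\|+\cO(h^\infty)\|u\|&&\text{if }\WF(A)\cap\Gamma_+=\emptyset,\label{e:S1}\\
\|u\|&\leq C\|Bu\|+Ch^{-1}\|f\|&&\text{if $B$ is elliptic on $K$.}\label{e:S2}
\end{align}
Suppose next that $z=\cO(h)$, that $A,B$ are compactly microlocalized, and that each forward trajectory from $\WF(A)$ reaches $\{p-iw\neq0\}$ without meeting $\WF(B)$. The estimate for the adjoint operator, applied to $\cR(z)^*B^*g$, gives
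\begin{equation}\label{e:S3}
\|B\cR(z)A\|=\cO(h^\infty)(1+\|\cR(z)\|).
\end{equation}

\begin{lem}\label{l:V}
The set $K$ has arbitrarily small open neighbourhoods $V$ such that $\varphi^{-t}(\overline V\cap\Gamma_+)\subset V$ for all $t>0$.
\end{lem}
\begin{proof}
On $\Gamma_+$ put $\ell(\rho)=\max_{t\geq0}(2-e^{-t})\dist(\varphi^{-t}\rho,K)$. The distance tends to zero uniformly, so the maximum is attained and $\ell$ is continuous. Moreover $\ell(\varphi^{-t}\rho)<\ell(\rho)$ for $t>0$ and $\rho\notin K$. Extend $\ell$ continuously to $T^*X$ so that $\ell\geq\dist(\cdot,K)$, and take $V=\{\ell<\delta\}$.
\end{proof}

\subsection{Wave packets}\label{s:wp}
Fix a compactly microlocalized self-adjoint $P_0$ which agrees with $P-iW$ microlocally on a neighbourhood $V_0$ of $K$. Put $U(t)=e^{-itP_0/h}$. In statements about $U(t)$, the flow $\varphi^t$ is that of $P_0$. It agrees with the original flow on trajectories in $V_0$.

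We use charts in which the density is the Lebesgue measure. For $\rho=(x_0,\xi_0)$ and $a\in\cS(\RR^n)$, put
\[
\cB_\rho a(x)=h^{-n/4}e^{i(x-x_0)\cdot\xi_0/h}a\big(h^{-1/2}(x-x_0)\big).
\]
We need the propagation theorem for wave packets over bounded times \cite{PU,CR}. For $t$, $\rho$ and $a\in\cS$ in bounded sets,
\begin{equation}\label{e:prop}
U(t)\chi\cB_\rho a=e^{i\alpha}\chi'\cB_{\varphi^t\rho}\big(\Mp(d\varphi^t(\rho))a+\cO_{\cS}(h^{1/2})\big)+\cO(h^\infty).
\end{equation}
Here $\alpha=\alpha(t,\rho,h)$ is real, $\Mp(S)$ is a metaplectic operator quantizing $S$, and $\chi,\chi'$ are cutoffs equal to $1$ near the base points. Any charts may be used at the two ends.

Let $h_k\to0$ and $\rho_k\to\rho$. We call $g_k$ a \emph{wave packet at $\rho_k$ with profile $a$} if $g_k=e^{i\alpha_k}\chi\cB_{\rho_k}a_k+\cO(h_k^\infty)$, where $\alpha_k\in\RR$ and $a_k\to a$ in $\cS$. If $a_k$ is only bounded in $\cS$, then a subsequence has a profile. By \eqref{e:prop} with $t=0$, profiles transform by metaplectic operators under changes of charts. We may thus express them in any symplectic basis of $T_\rho(T^*X)$.

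Choose finitely many real cutoffs $\chi_l$ supported in charts, with $\sum\chi_l^2=1$. Let $\Omega_l$ be the set of $(x,\xi)$ with $|\xi|\leq C_0$ and $x$ in a compact neighbourhood of $\supp\chi_l$ inside the chart, where $C_0$ is large. Give $\Omega=\bigsqcup\Omega_l$ the measure $(2\pi h)^{-n}dx\,d\xi$. Functions on $T^*X$ are regarded as functions on $\Omega$. Define $\cT:L^2(X)\to L^2(\Omega)$ by
\[
\cT u(\rho)=\langle u,\chi_l\cB_\rho\phi_0\rangle,\quad \rho\in\Omega_l,\qquad \phi_0(x)=\pi^{-n/4}e^{-|x|^2/2}.
\]
Then $\|\cT\|\leq1$, and $\cT^*\cT=1$ microlocally in $\{|\xi|<C_0\}$. By \eqref{e:prop}, the kernel of $\cT U(t)\cT^*$ satisfies, for every $k$,
\begin{equation}\label{e:ker}
|\cT U(t)\cT^*(\rho',\rho)|\leq C_{t,k}\ang{h^{-1/2}\dist(\rho',\varphi^t\rho)}^{-k}.
\end{equation}

\subsection{The weight}\label{s:weight}
Fix $1\leq j\leq m$. For a tangent vector $\zeta$ at a point of $K$, let $\zeta^\pm$ be its components in $E_j^\pm\oplus\dots\oplus E^\pm_m$. There is a compactly supported vector valued $C^1$ function $\beta_j=(\beta_j^+,\beta_j^-)$ which vanishes on $N_j$ and satisfies
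\begin{equation}\label{e:beta}
\big||d\beta_j^\pm\zeta|-|\zeta^\pm|\big|\leq\tfrac1{10}(|\zeta^+|+|\zeta^-|)\quad\text{over }K .
\end{equation}
To see this, choose near each point of $K$ defining functions $(b^+,b^-)$ of $N_j$ whose differentials at that point are isometric coordinates for $\zeta^\pm$. They satisfy \eqref{e:beta} nearby. Take a finite cover and put $\beta_j^\pm=(\vartheta_lb_l^\pm)_l$, where the $\vartheta_l$ are subordinate to the cover and $\sum\vartheta_l^2=1$ near $K$.

We define
\begin{equation}\label{e:omega}
\omega=\prod_{j=1}^m\omega_j,\qquad \omega_j=\Theta_j(h^{-1/2}\beta_j),\qquad
\Theta_j(b)=\ang b^{-r_j}\big\langle(|b^-|-|b^+|)_+\big\rangle^{2r_j}.
\end{equation}
We have $\ang b^{-r_j}\leq\Theta_j(b)\leq\ang b^{r_j}$. Since $\beta_j$ is bounded and Lipschitz,
\begin{equation}\label{e:temp}
h^{r/2}/C\leq\omega\leq Ch^{-r/2},\qquad
\frac{\omega_j(\rho')}{\omega_j(\rho)}\leq C\ang{h^{-1/2}\dist(\rho,\rho')}^{3r_j}.
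\end{equation}
We also put
\[
Z_j(R)=\{\dist(\cdot,N_j)\leq Rh^{1/2}\},\qquad Z_{m+1}(R)=T^*X,\qquad Z_0(R)=\emptyset .
\]
These sets increase with $j$. On $Z_j(R)$ we have $1/C_R\leq\omega_i\leq C_R$ for all $i\geq j$.

\begin{lem}\label{l:esc}
There is a constant $C$ with the following property for all large $t$. Suppose that $h_k\to0$, $\rho_k\to\rho\in K$, $h_k^{-1/2}\dist(\rho_k,N_j)\to\infty$, and $\dist(\rho_k',\varphi^t\rho_k)=\cO(h_k^{1/2})$. Then
\[
\limsup_{k\to\infty}\ \omega_j(\rho_k')/\omega_j(\rho_k)\leq Ce^{-r_j\lambda_j't}.
\]
\end{lem}
\begin{proof}
We may assume $r_j>0$, and we may pass to subsequences. Let $\hat\rho_k\in N_j$ be a nearest point to $\rho_k$, at distance $\ell_k$. In a chart, $(\rho_k-\hat\rho_k)/\ell_k\to\zeta\notin T_\rho N_j$. Put $\zeta_t=d\varphi^t\zeta$. The functions $\beta_j$ and $\beta_j\circ\varphi^t$ are $C^1$ and vanish on $N_j$ near $K$, so
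\[
\beta_j(\rho_k)/\ell_k\to d\beta_j\zeta,\qquad \beta_j(\rho_k')/\ell_k\to d\beta_j\zeta_t .
\]
Let $s_k=h_k^{-1/2}\ell_k\to\infty$. By \eqref{e:beta}, for large $k$,
\[
\omega_j(\rho_k)\asymp
\begin{cases}(s_k|\zeta^-|)^{r_j},&|\zeta^-|\geq2|\zeta^+|,\\ (s_k|\zeta^+|)^{-r_j},&|\zeta^+|\geq2|\zeta^-|,\end{cases}
\]
with constants depending only on $r_j$. The same holds for $\rho_k'$ and $\zeta_t$. With $\varepsilon=Ce^{-\lambda_j't}\leq1/2$, we have $|\zeta_t^+|\geq|\zeta^+|/\varepsilon$ and, by duality, $|\zeta_t^-|\leq\varepsilon|\zeta^-|$.

Suppose that $|\zeta^-|\leq2|\zeta^+|$. Then $|\zeta^+_t|\geq2|\zeta_t^-|$, so $\omega_j(\rho_k')\leq C\varepsilon^{r_j}(s_k|\zeta^+|)^{-r_j}$. On the other hand, $\Theta_j(b)\geq\ang b^{-r_j}$ gives $\omega_j(\rho_k)\geq(s_k|\zeta^+|)^{-r_j}/C$.

Suppose that $|\zeta^-|\geq2|\zeta^+|$. If $|\zeta_t^+|\geq2|\zeta_t^-|$, the ratio tends to zero. Otherwise $|d\beta_j\zeta_t|\leq C\varepsilon|\zeta^-|$, and $\Theta_j(b)\leq\ang b^{r_j}$ bounds the upper limit of the ratio by $C\varepsilon^{r_j}$.
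\end{proof}

It follows that for each large $t$ we have $\omega\circ\varphi^t\leq C_t\omega$ near $K$ when $h$ is small. Indeed, consider sequences along which this fails for some $\omega_j$. The lemma excludes $h_k^{-1/2}\dist(\rho_k,N_j)\to\infty$, and if that quantity is bounded then so are both weights and their inverses. By \eqref{e:ker} and \eqref{e:temp}, the kernel of
\[
\cM_t=e^{itz/h}\,\omega\,\cT U(t)\cT^*\omega^{-1}
\]
therefore satisfies
\begin{equation}\label{e:Mker}
|\cM_t(\rho',\rho)|\leq C_{t,k}\ang{h^{-1/2}\dist(\rho',\varphi^t\rho)}^{-k}
\end{equation}
for large $t$, and $\rho$ in a $t$-dependent neighbourhood of $K$.

\subsection{The linear model}\label{s:model}
At each $\rho\in K$ choose linear symplectic coordinates $(x,y,\xi,\eta)$, $x=(x_1,\dots,x_m)$, with the following properties: $x_i\in\RR^{d_i}$ is an isometric coordinate on $E_i^+$, $\xi_i$ is the dual coordinate on $E_i^-$, and $(y,\eta)$ are coordinates on $T_\rho N$. We take the corresponding bases from a bounded family. They need not depend continuously on $\rho$. In these coordinates $A^t_\rho$ is block diagonal, with blocks $A_i$ satisfying $\|A_i^{-1}\|\leq Ce^{-\lambda_i't}$. The operator $\Mp(d\varphi^t(\rho))$ is the tensor product of
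\[
a(x)\longmapsto|\det A^t_\rho|^{-1/2}a\big((A^t_\rho)^{-1}x\big)
\]
with a unitary operator in $y$.

For $0\leq j\leq m$, put $x''=(x_{j+1},\dots,x_m)$, $\omega''=\prod_{i>j}\omega_i$, and
\[
\|a\|_{(j)}=\Big\|\prod_{i>j}\ang{(D_{x_i},\dots,D_{x_m})}^{r_i}\big(\ang{x''}^{-2r}a\big)\Big\| .
\]
For $j=m$ this is the $L^2$ norm. We fix $M=3r+d$.

\begin{lem}\label{l:comp}
Let $g_k$ be a wave packet at $\rho_k\in N_{j+1}$ with profile $a$, where $\rho_k\to\rho\in K$. Then
\[
\|a\|_{(j)}\leq C\liminf\|\omega''\cT g_k\|,\qquad
\limsup\|\one_{Z_{j+1}(R)}\cT g_k\|\leq C_R\|\ang{x''}^{-M}a\|,
\]
with constants independent of $\rho$ and of the sequences.
\end{lem}
\begin{proof}
For $j=m$ both statements follow from $\|\cT g_k\|\to\|a\|$, so let $j<m$. Write $\mathcal V_\phi a(\zeta)$ for the inner product of $a$ with the phase space translate of $\phi$ by $\zeta$. On $\Omega_l$, the functions $\zeta\mapsto|\cT g_k(\rho_k+h_k^{1/2}\zeta)|$ decay rapidly, uniformly in $k$. They converge to $|\chi_l(\rho)\mathcal V_{\phi_l}a(\zeta)|$, where $\phi_l$ is the Gaussian $\phi_0$ of the $l$th chart written in our coordinates. The $\phi_l$ lie in a fixed compact subset of $\cS$.

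For $i>j$ we have $\rho_k\in N_i$, so $\omega_i(\rho_k+h_k^{1/2}\zeta)\to\Theta_i(d\beta_i\zeta)$. Treating the cases $|\zeta^-|\geq2|\zeta^+|$ and $|\zeta^-|\leq2|\zeta^+|$ separately, we see that
\[
\Theta_i(d\beta_i\zeta)\geq c\,\ang{(\xi_i,\dots,\xi_m)}^{r_i}\ang{x''}^{-2r_i}.
\]
Similarly, $\one_{Z_{j+1}(R)}\leq C_R\ang{h^{-1/2}\beta_{j+1}}^{-M}$, and the rescaled limit of the right hand side is at most $C_R\ang{x''}^{-M}$.

By dominated convergence it remains to use the equivalence
\[
\|b_1(\xi)b_2(x)\mathcal V_\phi a\|\asymp\|b_1(D)b_2(x)a\|
\]
for the products of brackets $b_1,b_2$ which occur here. This is standard. An operator with symbol in $S(b)$ has matrix elements $\cO(b(\zeta)\ang{\zeta-\zeta'}^{-\infty})$ between translates of $\phi$, and one applies Schur's test to $b_1(D)b_2(x)$ and to its inverse.
\end{proof}

The assumption $\nu_*\notin\Sigma$ enters only through the next lemma. Its proof is a compactness argument familiar from the theory of exponential dichotomies \cite{SS}.

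\begin{lem}\label{l:poly}
Fix $k$ and $\epsilon>0$. For all large $T$, all $\rho\in K$, and all polynomials $q$ of degree at most $k$ on $E_\rho^+$,
\[
e^{2\nu_*T}|\cL^Tq|^2\leq\epsilon\big(|q|^2+e^{4\nu_*T}|\cL^{2T}q|^2\big).
\]
The same holds for polynomials with coefficients in a Hilbert space.
\end{lem}
\begin{proof}
Otherwise there are $T_l\to\infty$ and $q_l$ such that $n_l(t)=e^{\nu_*t}|\cL^tq_l|$ satisfies $n_l(T_l)=1$, while $n_l(0)$ and $n_l(2T_l)$ are bounded. Passing to a subsequence, $\max_{[0,2T_l]}n_l$ is either bounded or tends to infinity. In the first case put $t_l=T_l$. In the second, let $t_l$ be a point where the maximum is attained. Since $|\log n_l(t)-\log n_l(t')|\leq C(1+|t-t'|)$, both $t_l$ and $2T_l-t_l$ tend to infinity. In either case $n_l\leq Cn_l(t_l)$ on $[0,2T_l]$. A limit point of $\cL^{t_l}q_l/|\cL^{t_l}q_l|$ then shows that $\nu_*\in\Sigma$, a contradiction. For the last statement, expand in an orthonormal basis and add the inequalities.
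\end{proof}

\begin{lem}\label{l:model}
Put $a^t=e^{\nu_*t}\Mp(d\varphi^t(\rho))a$. As $T\to\infty$, uniformly in $\rho\in K$ and $a\in\cS$,
\[
\exp\Big(-T\sum_{i\leq j}r_i\lambda_i'\Big)\|\ang{x''}^{-M}a^T\|\leq o(1)\big(\|a\|_{(j)}+\delta_{j0}\|a^{2T}\|_{(0)}\big),
\]
where $\delta_{j0}$ is the Kronecker symbol.
\end{lem}
\begin{proof}
Let $A''$ consist of the blocks $A_i$ of $A^t_\rho$ with $i>j$. A change of variables gives
\[
\|\ang{x''}^{-M}a^t\|=e^{\nu_*t}\|\ang{A''x''}^{-M}a\| .
\]

Suppose first that $r_i<d_i/2$ for all $i>j$. For large $t$ we have
\[
\ang{A''x''}^{-M}\leq\ang{x''}^{-2r}\prod_{i>j}|A_ix_i|^{-r_i}\leq C\ang{x''}^{-2r}\prod_{i>j}e^{-r_i\lambda_i't}|x_i|^{-r_i}.
\]
By Hardy's inequality, $|x_i|^{-r_i}\ang{D_{x_i}}^{-r_i}$ is bounded on $L^2(\RR^{d_i})$. Applying this in each block gives
\[
\|\ang{A''x''}^{-M}a\|\leq C\exp\Big(-t\sum_{i>j}r_i\lambda_i'\Big)\|a\|_{(j)},
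\]
and the lemma follows from \eqref{e:r}.

In the remaining case $j=0$, $\sigma(\nu_*)\geq d/2$, and $\kappa$ is defined. We have
\[
r_1-\kappa>d_1/2+\sum_{i\geq2}(d_i/2-r_i),
\]
and every term on the right is positive. Distributing the factor $\ang\xi^{\kappa-r_1}$ among the blocks accordingly shows that
\[
\ang\xi^{\kappa}\prod_i\ang{(\xi_i,\dots,\xi_m)}^{-r_i}\in L^2(\RR^d).
\]
By the Cauchy--Schwarz inequality on the Fourier side, the $L^2_y$-valued function $\ang x^{-2r}a$ has H\"older norm of order $\kappa$ at most $C\|a\|_{(0)}$. Let $q$ be the Taylor polynomial of $a$ at $x=0$ of degree $\lfloor\kappa\rfloor$. Its coefficients lie in $L^2_y$, and
\[
|q|\leq C\|a\|_{(0)},\qquad \|(a-q)(x,\cdot)\|_{L^2_y}\leq C|x|^\kappa\ang x^{2r}\|a\|_{(0)} .
\]
Hence, by \eqref{e:kappa}, as $t\to\infty$,
\begin{equation}\label{e:rem}
\|\ang x^{-M}(a-q)^t\|\leq Ce^{\nu_*t}\|(A^t_\rho)^{-1}\|^\kappa|\det A^t_\rho|^{-1/2}\|a\|_{(0)}=o(1)\|a\|_{(0)} .
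\end{equation}
On polynomials of degree at most $\kappa$, the norms $|q|$ and $\|\ang x^{-M}q\|$ are equivalent, and the unitary operator in $y$ changes neither. Lemma \ref{l:poly} therefore gives
\[
\|\ang x^{-M}q^T\|\leq o(1)\big(|q|+\|\ang x^{-M}q^{2T}\|\big).
\]
We replace $q$ by $a$ on both sides, using \eqref{e:rem} at $t=T$ and $t=2T$. Since $\|\ang x^{-M}a^{2T}\|\leq\|a^{2T}\|_{(0)}$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{t:1} and of the upper bound in Theorem \ref{t:3}}

The argument has one step for each $j=m,m-1,\dots,0$. For Theorem \ref{t:1} there are two. The step $j=1$ treats points whose distance to $N$ is much greater than $h^{1/2}$, and the step $j=0$ treats the rest.

\subsection{Estimates in small balls}

\begin{lem}\label{l:loc}
Let $0\leq j\leq m$ and $R,\epsilon>0$, and let $T$ be large enough depending on them. For every $L$ there are $R'$, $h_0>0$ and a neighbourhood $V'$ of $K$ with the following property. Suppose that
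\[
h<h_0,\qquad |\nu-\nu_*|\leq1/T,\qquad \rho_0\in(V'\cap N_{j+1})\setminus Z_j(R'),
\]
and that $G\in L^2(\Omega)$ is supported in $B(\rho_0,Lh^{1/2})$. Then
\begin{equation}\label{e:loc}
\|\one_{Z_{j+1}(R)}\cM_TG\|\leq\epsilon\big(\|G\|+\delta_{j0}\|\cM_{2T}G\|\big).
\end{equation}
\end{lem}
\begin{proof}
In this proof $C$ may depend on $R$, but not on $T$ or $L$. Replacing $\nu$ by $\nu_*$ changes the norms in \eqref{e:loc} by at most a factor $e^2$, so we take $\nu=\nu_*$. Suppose the claim fails for some $T$ and $L$. Then there are $h_k\to0$, points $\rho_k\in N_{j+1}$ tending to $\rho\in K$, and unit vectors $G_k$ supported in $B_k=B(\rho_k,Lh_k^{1/2})$ which violate \eqref{e:loc}. Moreover $h_k^{-1/2}\dist(\rho_k,N_i)\to\infty$ for $1\leq i\leq j$.

Write $\omega=\omega'\omega''$, where $\omega'=\prod_{i\leq j}\omega_i$. Put
\[
c_k=\inf_{B_k}\omega',\qquad g_k=c_k\cT^*\omega^{-1}G_k .
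\]
The measure of $B_k$, and the function $c_k\omega^{-1}$ on $B_k$, are bounded independently of $k$. So $g_k$ is a superposition, of bounded total mass, of Gaussians centred in $B_k$. After passing to a subsequence, it is a wave packet at $\rho_k$ with some profile $a$.

By \eqref{e:ker} with $t=0$, \eqref{e:temp} and Schur's test, $\|\omega''\cT\cT^*(\omega'')^{-1}\|\leq C$. Hence $\|\omega''\cT g_k\|\leq C$, and Lemma \ref{l:comp} gives $\|a\|_{(j)}\leq C$.

By \eqref{e:prop}, $e^{itz/h}U(t)g_k$ is a wave packet at $\varphi^t\rho_k\in N_{j+1}$ with profile $a^t$. We have
\[
\cM_TG_k=\omega''\,(\omega'/c_k)\,\cT e^{iTz/h}U(T)g_k,
\]
and $\omega''\leq C$ on $Z_{j+1}(R)$. For each fixed $L'$, Lemma \ref{l:esc} gives
\[
\limsup_{k\to\infty}\ \sup_{B(\varphi^T\rho_k,L'h_k^{1/2})}\omega'/c_k\leq C\exp\Big(-T\sum_{i\leq j}r_i\lambda_i'\Big).
\]
The contribution from outside this ball tends to zero as $L'\to\infty$, uniformly in $k$. Indeed, in the rescaled variable $\omega'/c_k$ grows polynomially by \eqref{e:temp}, while the transform of a wave packet decays rapidly. Lemmas \ref{l:comp} and \ref{l:model} now give
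\begin{align*}
\limsup\|\one_{Z_{j+1}(R)}\cM_TG_k\|&\leq C\exp\Big(-T\sum_{i\leq j}r_i\lambda_i'\Big)\|\ang{x''}^{-M}a^T\|\\
&\leq o(1)\big(1+\delta_{j0}\|a^{2T}\|_{(0)}\big).
\end{align*}
Here $o(1)\to0$ as $T\to\infty$, independently of $L$ and of the sequences. When $j=0$ we have $\omega'=c_k=1$, and Lemma \ref{l:comp} gives $\|a^{2T}\|_{(0)}\leq C\liminf\|\cM_{2T}G_k\|$. For large $T$ this contradicts the choice of $G_k$.
\end{proof}

\subsection{Estimates near the trapped set}
Let $u\in H^s(X)$ and put
\[
f=(P-iW-z)u,\qquad F=\omega\cT u,\qquad \cE=h^{-1-r/2}\|f\|+\cO(h^\infty)\|u\| .
\]
Let $V$ be as in Lemma \ref{l:V}. If $Y$ is compact, then \eqref{e:S1} and \eqref{e:temp} give, for small $|\Re z|$,
\begin{equation}\label{e:out}
Y\cap\Gamma_+\subset V\quad\Longrightarrow\quad\|\one_{Y\setminus V}F\|\leq C\cE .
\end{equation}
Next we use Duhamel's formula,
\[
u=e^{itz/h}U(t)u+\frac ih\int_0^te^{it'z/h}U(t')(P_0-z)u\,dt' .
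\]
Suppose that $\varphi^{-t'}(Y)\subset V_0$ for $0\leq t'\leq t$, and that $Y'$ is a neighbourhood of $\varphi^{-t}(Y)$. After applying $\one_Y\omega\cT$, we may replace $(P_0-z)u$ by $f$, and $U(t)u$ by $U(t)\cT^*\one_{Y'}\cT u$, with errors $\cO(h^\infty)\|u\|$. Hence
\begin{equation}\label{e:duh}
\|\one_Y(F-\cM_t\one_{Y'}F)\|\leq C\cE .
\end{equation}

\begin{prop}\label{p:step}
Let $0\leq j\leq m$ and $R,\epsilon>0$. There are $R''$ and $C_j$ such that the following holds for every sufficiently small $V$ as in Lemma \ref{l:V}. If $h$, $|\Re z|$ and $|\nu-\nu_*|$ are small enough, then
\[
\|\one_{V\cap Z_{j+1}(R)}F\|\leq\epsilon\|\one_VF\|+C_j\|\one_{V\cap Z_j(R'')}F\|+C_V\cE .
\]
\end{prop}
\begin{proof}
Assume $\epsilon<1$, and take $T$ from Lemma \ref{l:loc}, large enough for \eqref{e:Mker} to hold at $t=T$ and $t=2T$. We take $V$ so small that all trajectories used below stay in $V_0$, and so that \eqref{e:Mker} applies near $\varphi^{-T}(\overline V)$. If $\rho\in\Gamma_+$ and $\varphi^T\rho\in\overline V$, then $\varphi^T\rho\in\Gamma_+$, and so $\rho\in V$. Thus $\varphi^{-T}(\overline V)$ has a small compact neighbourhood $Y'$ with $Y'\cap\Gamma_+\subset V$. Put $F'=\one_{Y'}F$. By \eqref{e:out} and \eqref{e:duh},
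\begin{equation}\label{e:Fp}
\|(1-\one_V)F'\|+\|\one_V(F-\cM_TF')\|\leq C_V\cE .
\end{equation}

Choose real functions $\theta_l$, supported in balls of radius $Lh^{1/2}$, such that on a large compact set
\[
\sum_l\theta_l^2=1,\qquad \sum_l|\theta_l(\rho)-\theta_l(\rho')|^2\leq\frac{C\dist(\rho,\rho')^2}{L^2h}.
\]
Apply Schur's test to the $\ell^2$-valued kernel $\cM_t(\rho',\rho)\big(\theta_l(\varphi^{-t}\rho')-\theta_l(\rho)\big)_l$. By \eqref{e:Mker},
\begin{equation}\label{e:ims}
\Big(\sum_l\|(\theta_l\circ\varphi^{-t})\cM_tF'-\cM_t\theta_lF'\|^2\Big)^{1/2}\leq\frac{C_T}L\|F'\|,\qquad t=T,\ 2T .
\end{equation}
Fix $L$ with $C_T/L\leq\epsilon$.

Let $\mathcal I$ be the set of $l$ for which $\varphi^T(\supp\theta_l)$ meets $V\cap Z_{j+1}(R)$. Since $N_{j+1}$ is invariant near $K$, for each $l\in\mathcal I$ we have $\supp\theta_l\subset B(\rho_l,L'h^{1/2})$ with $\rho_l\in N_{j+1}$. Here $L'$ depends only on $L$, $R$ and $T$. Take $R'$ and $V'$ from Lemma \ref{l:loc} for this $L'$, and put $R''=R'+L'$. For small $V$ and $h$, all the $\rho_l$ lie in $V'$.

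If $\rho_l\notin Z_j(R')$, we apply \eqref{e:loc} to $\theta_lF'$. If $\rho_l\in Z_j(R')$, then $\supp\theta_l\subset Z_j(R'')$, and we use $\|\cM_T\theta_lF'\|\leq C_T\|\theta_lF'\|$. Summing squares and using \eqref{e:ims}, we obtain
\begin{equation}\label{e:sum}
\begin{split}
\|\one_{V\cap Z_{j+1}(R)}\cM_TF'\|\leq{}&2\epsilon\|F'\|+C_T\|\one_{Z_j(R'')}F'\|\\
&+\epsilon\,\delta_{j0}\Big(\sum_{l\in\mathcal I}\|\cM_{2T}\theta_lF'\|^2\Big)^{1/2}.
\end{split}
\end{equation}

It remains to estimate the last term when $j=0$. The compact set $\varphi^T(\overline V\cap N)$ lies in $N$, and $N\cap\Gamma_+=K\subset V$. It therefore has a small compact neighbourhood $Y$ such that $Y\cap\Gamma_+\subset V$ and $\varphi^{-2T}(Y)$ lies in the interior of $Y'$. For small $h$, the set $Y$ contains $\varphi^{2T}(\supp\theta_l)$ for every $l\in\mathcal I$. By \eqref{e:ims}, \eqref{e:duh} and \eqref{e:out},
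\[
\Big(\sum_{l\in\mathcal I}\|\cM_{2T}\theta_lF'\|^2\Big)^{1/2}\leq\|\one_Y\cM_{2T}F'\|+\epsilon\|F'\|\leq2\|\one_VF\|+C_V\cE .
\]
Together with \eqref{e:Fp} and \eqref{e:sum}, this proves the proposition with $4\epsilon$ in place of $\epsilon$. Neither $R''$ nor $C_j=C_T$ depends on $V$.
\end{proof}

\subsection{A global estimate}
We apply Proposition \ref{p:step} for $j=m,m-1,\dots,0$ in turn, starting with $R_{m+1}=1$. At step $j$ we take $R=R_{j+1}$ and choose $\epsilon_j$ with $\epsilon_j\prod_{i>j}C_i\leq1/(2m+2)$. This produces $C_j$ and $R_j=R''$. We then fix $V$ small enough for all the steps. The numbers $n_j=\|\one_{V\cap Z_j(R_j)}F\|$ satisfy
\[
n_{j+1}\leq\epsilon_jn_{m+1}+C_jn_j+C\cE,\qquad n_0=0,\qquad n_{m+1}=\|\one_VF\| .
\]
Hence $n_{m+1}\leq\frac12n_{m+1}+C\cE$, that is, $\|\one_VF\|\leq C\cE$.

Take $B$ in \eqref{e:S2} with $\WF(B)\subset V$. By \eqref{e:temp},
\[
\|Bu\|\leq C\|\one_V\cT u\|+\cO(h^\infty)\|u\|\leq Ch^{-1-r}\|f\|+\cO(h^\infty)\|u\| .
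\]
Thus $\|u\|\leq Ch^{-1-r}\|f\|$. Since $P-iW-z$ has index zero, it is invertible, and for some $\delta>0$
\begin{equation}\label{e:main}
\|\cR(z)\|\leq Ch^{-1-r},\qquad |\Re z|\leq\delta,\quad|\nu-\nu_*|\leq\delta .
\end{equation}
Recall that $r$ is arbitrarily close to $\sigma(\nu_*)$. By compactness, this proves the bound of Theorem \ref{t:3} on $I\cap[\nu_1,\infty)$ for every $\nu_1>0$.

\subsection{Estimates near the real axis}
We use the semiclassical maximum principle. Take $\nu_1>0$ so small that $[0,\nu_1]$ does not meet $\Sigma$ and $\sigma(\nu)=\nu/\lambda_m$ there. Put $b=(1+\epsilon)/\lambda_m$. By \eqref{e:main}, for small $\delta$ the resolvent is holomorphic and polynomially bounded on the rectangle
\[
|\Re z|\leq2\delta,\qquad -\nu_1h\leq\Im z\leq h/\log(1/h),
\]
and it is $\cO(h^{-1-b\nu_1})$ on the lower side. For $z_0$ in the rectangle with $|\Re z_0|\leq\delta$, consider
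\[
e^{-(z-z_0)^2/h^2}\,e^{-ibz\log(1/h)/h}\,\cR(z).
\]
The second factor has modulus $h^{b\nu}$. So the function is $\cO(h^{-1})$ on the lower side and $\cO(h^\infty)$ on the vertical sides. By \eqref{e:upper} it is $\cO(h^{-1}\log(1/h))$ on the upper side. The maximum principle, applied at $z=z_0$, gives the required bound for $0\leq\nu\leq\nu_1$. \qed

\section{Lower bounds}

In this section $\|\cR(z)\|=\infty$ at poles.

\subsection{Proof of Theorem \ref{t:2}}
The following result holds for every $d$. It is a version of \cite[Theorem 1]{DW} in which a Lyapunov exponent of a measure replaces the uniform expansion rate.

\begin{prop}\label{p:low}
Suppose that the assumptions of Theorem \ref{t:1} hold and that $dp\neq0$ on $K$. Let $\mu$ be an ergodic invariant probability measure on $K$, and let $\lambda(\mu)$ be its largest Lyapunov exponent on $T(T^*X)$. Then for $\lambda>\lambda(\mu)$, fixed $\nu>0$, $\Re z=\cO(h)$ and small $h$,
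\[
\|\cR(z)\|\geq c\,h^{-1-\nu/\lambda}.
\]
\end{prop}
\begin{proof}
Fix $\lambda'\in(\lambda(\mu),\lambda)$. By the subadditive ergodic theorem there is $T$ such that $\Phi=\log\|d\varphi^T\|\geq0$ has mean less than $\lambda'T$. On a set of positive measure, the backward Birkhoff averages of $\Phi$ under $\varphi^T$ then converge to a limit less than $\lambda'T$.

We use the unstable manifold theorem \cite{Ru}. For $\mu$-almost every $\rho$, the points whose backward orbits approach that of $\rho$ exponentially form an immersed manifold, tangent at $\rho$ to the sum of the Oseledets spaces with positive exponents. That sum contains $E_\rho^+$, so the manifold is not contained in $N$. We obtain a trajectory $\gamma$ with $\gamma((-\infty,1])\subset V_0\cap(\Gamma_+\setminus K)$, and a number $\epsilon>0$, such that
\begin{equation}\label{e:birk}
\lim_{l\to\infty}\frac1l\sum_{i=1}^l\big(\Phi(\gamma(-iT))+\epsilon\big)<\lambda'T .
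\end{equation}

Let $l=\lfloor\log(1/h)/(2\lambda T)\rfloor$ and $t_0=lT$. Put $\psi_t=U(t)\chi\cB_{\gamma(-t_0)}\phi_0$. We claim that for $|t|\leq t_0+1$, the function $\cT\psi_t$ is $\cO(h^\infty)$ outside a ball of radius $o(1)$ about $\gamma(t-t_0)$. Let $\epsilon'>0$ be small. At $t=0$ the radius $h^{1/2-\epsilon'}$ suffices. By \eqref{e:ker}, a step of length $T$ in either direction replaces a small radius $\varrho$ by $e^{\Phi+\epsilon}\varrho+h^{1/2-\epsilon'}$. Here $\Phi$ is evaluated at the earlier end of the step, since a symplectic matrix and its inverse have the same norm. By \eqref{e:birk}, the sums of $\Phi(\gamma(-iT))+\epsilon$ over $1\leq i\leq l$ and over $l<i\leq2l$ are each at most $\lambda't_0$ for large $l$. So all the radii are at most
\[
(l+1)h^{1/2-\epsilon'}e^{\lambda't_0}\leq(l+1)h^{(1-\lambda'/\lambda)/2-\epsilon'}=o(1).
\]
There are $\cO(\log(1/h))$ steps, so the errors remain $\cO(h^\infty)$. One more step of bounded length covers the other values of $t$, and the claim follows.

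Let $c(t)=\langle\psi_t,\psi_0\rangle$. Since $H_p\neq0$ on $K$, \eqref{e:prop} gives $c(t)=\cO(\ang{h^{-1/2}t}^{-\infty})$ for $|t|\leq3\tau$, where $\tau\in(0,1/4)$ is small and fixed. Since $p=0$ on $\gamma$, the operator $h^{-1/2}P_0$ acts on profiles at $\gamma(-t_0)$ as the quantization of the linear form $dp$, up to $\cO(h^{1/2})$. Thus, for bounded $t$,
\[
c(h^{1/2}t)=\exp\big(-|dp(\gamma(-t_0))|^2t^2/4\big)+\cO(h^{1/2}),
\]
where the norm of $dp$ is taken in the chart.

Take $\vartheta\in C_c^\infty((-\tau,\tau))$ with $\vartheta\geq0$ and $\int\vartheta=1$. Let $b$ be the compactly supported function with $b'(t)=\vartheta(t+t_0+\tau)-\vartheta(t-t_0-\tau)$, so that $b=1$ on $[-t_0,t_0]$. Put
\[
u=\int b(t)e^{itz/h}\psi_t\,dt,\qquad v_{t'}=\int\vartheta(t-t')e^{itz/h}\psi_t\,dt .
\]
By the claim, $u$ is microlocalized in $V_0$. Integration by parts gives
\begin{equation}\label{e:quasi}
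\tfrac ih(P-iW-z)u=v_{-t_0-\tau}-v_{t_0+\tau}+\cO(h^\infty).
\end{equation}
The properties of $c(t)$ imply
\[
\|v_{t'}\|\leq Ch^{1/4}e^{\nu t'},\qquad |\langle u,v_{t_0-1}\rangle|\geq h^{1/2}e^{2\nu t_0}/C .
\]
In the second estimate only the times $|t-(t_0-1)|\leq2\tau$ in the integral defining $u$ contribute, up to $\cO(h^\infty)$. This follows from the claim, because $\gamma$ is injective and accumulates only on $K$ as $t\to-\infty$.

Since $\gamma(0)\notin\Gamma_-$, the forward trajectory of $\gamma([0,2\tau])$ reaches $\{w>0\}$. It does not meet $\gamma([-1-\tau,-1+\tau])$. By \eqref{e:S3},
\[
\langle\cR(z)v_{t_0+\tau},v_{t_0-1}\rangle=\cO(h^\infty)(1+\|\cR(z)\|).
\]
Applying $\cR(z)$ to \eqref{e:quasi} and pairing with $v_{t_0-1}$, we find
\[
h^{-1/2}e^{2\nu t_0}\leq Ch^{1/2}\|\cR(z)\|+\cO(h^\infty).
\]
Since $e^{2\nu t_0}\asymp h^{-\nu/\lambda}$, the proposition follows.
\end{proof}

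Now assume the hypotheses of Theorem \ref{t:2}. As $d=1$, the function $\log\|A^t_\rho\|$ is a continuous additive cocycle. Hence $\lambda_-$ is the minimum of $\int\log\|A^1_\rho\|\,d\mu$ over invariant probability measures, and the minimum is attained at an ergodic $\mu$. For this measure the exponent on $E^\pm$ is $\pm\lambda_-$. The exponents on $TK$ are at most $\lambda_-$ by \eqref{e:dom}. The exponent on $TN/TK$ is zero, because $dp$ is invariant. Thus $\lambda(\mu)=\lambda_-$, and Theorem \ref{t:2} follows from Proposition \ref{p:low} and Theorem \ref{t:1}. \qed

\medskip
In the same way, Proposition \ref{p:low} and Theorem \ref{t:3} give the exact exponent $1+\nu/\lambda_m$ for every hyperbolic closed orbit, in the range $0<\nu<d_m\lambda_m/2$.

\subsection{Optimality in Theorem \ref{t:3}}
Let $n=d$, and use local coordinates $x=(x_1,\dots,x_m)$, $x_i\in\RR^{d_i}$. Let $P$ be compactly microlocalized, self-adjoint, and equal to
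\[
\tfrac12\sum_i\lambda_i(x_i\cdot hD_{x_i}+hD_{x_i}\cdot x_i)
\]
microlocally on $\{|x|,|\xi|<3\}$. Let $W\geq0$ vanish microlocally near $\{|x|,|\xi|\leq1\}$ and be elliptic outside $\{|x|,|\xi|<2\}$. Then $K=N=\{0\}$, and the coordinate subspaces form an invariant flag with the given data.

Fix $j$, and let $x_*$ be one of the coordinates in the block $x_j$. Take a real function $g_0$ with $\hat g_0\in C_c^\infty(\{|\xi|<1/4\})$ and $g_0(0)\neq0$. Put $g=x_*^{2k}g_0^2\geq0$, where $2k\lambda_j>\nu$. Define
\[
f(x)=h^{-d/2}g(x/h),\qquad
u(x)=\int_0^\infty e^{(\nu-\frac12\sum d_i\lambda_i)t}f(e^{-\lambda_1t}x_1,\dots,e^{-\lambda_mt}x_m)\,dt .
\]
Then $\|f\|$ does not depend on $h$. The integral converges locally uniformly, is polynomially bounded in $x$ and $1/h$, and has semiclassical frequencies in $\{|\xi|\leq1/2\}$.

Let $\chi\in C_c^\infty(\{|x|<1\})$ equal $1$ for $|x|\leq1/2$, and let $z=-ih\nu$. Then
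\[
\tfrac ih(P-iW-z)\chi u=\chi f+\tfrac ih[P,\chi]u+\cO(h^\infty).
\]
The commutator term is microlocalized in $\{1/2\leq|x|\leq1,\ |\xi|\leq1/2\}$, and from there $|x|$ increases along the flow until absorption. So \eqref{e:S3} gives
\[
h^{-1}\|u\|_{L^2(|x|\leq1/4)}\leq C\|\cR(z)\|+\cO(h^\infty).
\]
The integrand defining $u$ is nonnegative, so we may keep only the times with $0\leq t-\lambda_j^{-1}\log(1/h)\leq1$. For small $c>0$, consider the set where $|x_*|\geq c/2$ and $|x_i|\leq c\min(1,h^{1-\lambda_i/\lambda_j})$ for all $i$. On this set
\[
u\geq c'\,h^{-\nu/\lambda_j}\prod_ih^{-d_i(1-\lambda_i/\lambda_j)/2},
\]
and its volume is comparable to $\prod_{i<j}h^{d_i(1-\lambda_i/\lambda_j)}$. Hence $\|u\|_{L^2(|x|\leq1/4)}\geq c''h^{-\sigma_j(\nu)}$. Taking the maximum over $j$ completes the proof of Theorem \ref{t:3}. \qed

\end{document}
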